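\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\bX}{{\widehat X}}
\newcommand{\bM}{{\widehat M}}
\newcommand{\bR}{\mathbf R}
\newcommand{\bL}{\mathbf L}
\newcommand{\Lotimes}{\otimes^{\bL}}
\newcommand{\linf}{{\ell_\infty}}
\newcommand{\ve}{\varepsilon}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
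\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Wall-crossing and Betti numbers on blow-up]
{Wall-crossing and Betti numbers\\ for perverse coherent sheaves on blow-up:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14D21; Secondary 14J60}

\begin{abstract}
Nakajima and Yoshioka joined the moduli spaces of stable sheaves on a
surface and on its blow-up by a chain of moduli spaces of perverse
coherent sheaves. We give a short proof of their main results, for any
rank and with no smoothness assumption on the moduli spaces:
\begin{enumerate}
\item[a)] The moduli spaces and the wall-crossing between them are read
off from one four-term exact sequence.
\item[b)] The formula for virtual Hodge numbers is the solution of a
first order $q$-difference equation.
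\end{enumerate}
The same equation gives the Betti numbers of the framed moduli spaces
and bounds the number of walls.
\end{abstract}

\maketitle

\section*{Introduction}

This paper gives a new proof of the main results of Nakajima and
Yoshioka \cite{NY}. It can be read independently, as no result of
\cite{NY} is used.

Let $X$ be a nonsingular complex projective surface with an ample
divisor $H$. We blow up a point $0\in X$ to get $p\colon\bX\to X$, with
exceptional curve $C$. A coherent sheaf $E$ on $\bX$ is {\it stable
perverse coherent\/} if
\[
 \Hom(E,\cO_C(-1))=0,\qquad \Hom(\cO_C,E)=0,\qquad
 \text{$p_*E$ is $\mu$-stable}.
\]
The name goes back to Bridgeland \cite{Br}. We say that $E$ is
{\it $m$-stable\/} if $E(-mC)$ has these properties.

As in \cite{NY}, we fix a rank $r>0$ and a class $\gamma\in H^2(X,\Z)$
with $\gcd(r,(\gamma,H))=1$. Let $M(\Delta)$ be the moduli scheme of
$\mu$-stable torsion free sheaves on $X$ of rank $r$, with $c_1=\gamma$
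and discriminant $\Delta=c_2-\frac{r-1}{2r}c_1^2$. Let
$\bM^m(k,\Delta)$ be the moduli space of $m$-stable sheaves of rank
$r$, with $c_1=p^*\gamma-k[C]$ and discriminant $\Delta$. Its existence
is part of the theorem. We write $P(Y)\in\Z[x,y]$ for the virtual Hodge
polynomial, and $\LL=P(\C)=xy$.

\begin{MainTheorem}[Nakajima--Yoshioka]
Let $m,k\in\Z$, and put $n=k+rm$ and $\Delta'=\Delta+n(n+r)/2r$.

\textup{a)} $\bM^m(k,\Delta)$ is a projective fine moduli scheme, and
there is a diagram
\begin{equation}\label{eq:flip}
\begin{gathered}
\xymatrix@R=1pc@C=1pc{
\bM^m(k,\Delta)\ar[rd]_{\xi_m} && \bM^{m+1}(k,\Delta)\ar[ld]^{\xi_m^+}\\
& M(\Delta')_{\ge n} &}
\end{gathered}
\tag{$*$}
\end{equation}
whose base is the Brill--Noether locus $\dim\Hom(F,\C_0)\ge n+r$ in
$M(\Delta')$. Over the stratum where this dimension is $n+r+i$, the
morphisms $\xi_m$ and $\xi_m^+$ are Grassmann bundles with fibers
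$\Gr(i,n+i)$ and $\Gr(i,n+r+i)$. The sheaves with $i=0$ are exactly
those which are both $m$-stable and $(m+1)$-stable. A determinant line
bundle is $\xi_m$-antiample on the left and $\xi_m^+$-ample on the
right.

\textup{b)} We have
\begin{equation}\label{eq:Betti}
 \sum_\Delta P(\bM^m(k,\Delta))\,q^\Delta
 =\Theta^m_k(\LL,q)\sum_\Delta P(M(\Delta))\,q^\Delta,
\tag{$**$}
\end{equation}
where
\[
 \Theta^m_k(\LL,q)=
 \sum_{\substack{k_1+\dots+k_r=k\\ k_\alpha\ge -m}}\
 \prod_{\alpha<\beta}\LL^{\binom{k_\alpha-k_\beta}{2}}
 q^{(k_\alpha-k_\beta)^2/2r}\
 \prod_{\alpha=1}^r\prod_{d=1}^{m+k_\alpha}\frac1{1-\LL^{rd}q^d}.
\]

\textup{c)} $\bM^0(0,\Delta)\cong M(\Delta)$.

\textup{d)} If $n\ge r\Delta$, then $\bM^m(k,\Delta)$ is the moduli
scheme of $(p^*H-\ve C)$-stable torsion free sheaves on $\bX$, for
$0<\ve\ll1$.
\end{MainTheorem}

For $r=1$ and $k=0$ the factor in \eqref{eq:Betti} is
$\prod_{d=1}^m(1-(xy)^dq^d)^{-1}$.\footnote{The introduction of the
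arXiv version of \cite{NY} has $(xy)^{2d}$ here. The exponent $d$ is
the one which agrees with the Poincar\'e polynomials in \cite[\S5]{NY}.}
In \cite[\S5]{NY} the higher rank formula is stated for Poincar\'e
polynomials of framed moduli spaces. We obtain that form in
Corollary~\ref{cor:framed}.

The proof has two steps. For a torsion free sheaf $F$ on $X$, the
canonical section of $\cO(C)$ gives an exact sequence
\[
 0\to T_F\otimes\cO_C(-1)\to p^*F\to p^*F(C)\to Q_F\otimes\cO_C(-1)\to0,
\]
where $T_F=\Tor_1(F,\C_0)$ and $Q_F=F\otimes\C_0$. We first show that
the $0$-stable sheaves are the quotients of $p^*F$ given by subspaces
of $T_F$, and that the $1$-stable sheaves are the subsheaves of
$p^*F(C)$ given by quotients of $Q_F$. The argument works in families,
so it constructs the moduli spaces and the diagram \eqref{eq:flip} at
once. Next, $0$-stability and $1$-stability differ only by a twist, so
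each moduli space can be counted in two ways. As
$\dim Q_F=\dim T_F+r$, the two counts give
\[
 \Phi(z)=(1+qz)(1+\LL qz)\cdots(1+\LL^{r-1}qz)\,\Phi(\LL^rqz)
\]
for a generating function $\Phi$ of all the moduli spaces. Iterating
this equation gives \eqref{eq:Betti}.

Let us compare this with earlier work. In \cite{NY} the moduli spaces
are constructed by a new GIT argument. They are then identified with
Grassmannians over $M(\Delta')$ through moduli of coherent systems. The
formula is reduced to framed sheaves, where it is computed from torus
fixed points, tangent weights and a bijection of Young diagrams. The
two Grassmannian descriptions, and the universal extensions which we
use to reach them, are due to \cite{NY}. Kuhn and Tanaka \cite{KT}
developed the moduli theory further, on the level of stacks.

The idea of comparing the two descriptions recursively is Koseki's
\cite{Ko}. He combined it with the Quot formula of Jiang and Toda to
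get semiorthogonal decompositions, and hence \eqref{eq:Betti} for Euler
numbers, under hypotheses which make the moduli spaces smooth. Zhao
\cite{Zh} for $r=1$, and Jiang, Li and Zhao \cite{JLZ} in general,
obtained actions of Clifford algebras from the same comparison. Their
results on Hodge cohomology also assume smoothness. Our difference
equation is a numerical counterpart of their decomposition. These
papers prove finer statements than \eqref{eq:Betti}, and all three take
the geometry of the moduli spaces from \cite{NY}. Counting along two
stratified Grassmann bundles was used for K3 surfaces by Kawai and
Yoshioka \cite{KY}. The strata which we count were studied in rank one
by Hsiao and Szenes \cite{HS}. For the limit $m\to\infty$ see also
\cite{Yo,NYlect,Mo}.

The contribution of this paper is the direct route to the
Grassmannians, and the elementary count. We need no perverse
$t$-structure, no new GIT quotient, no torus fixed points and no
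decomposition theorem for derived Grassmannians. Some auxiliary results
of \cite{NY} thus play no role and are not reproved, such as the
construction of moduli for general birational morphisms and the
normality statements.

In \S\ref{sec:perverse} we classify families of $0$-stable and
$1$-stable sheaves. Parts a) and c) follow in \S\ref{sec:wall}, part b)
in \S\ref{sec:Betti}, and part d) in \S\ref{sec:last}. The final
\S\ref{sec:incidence} is not needed for the Main Theorem. It recovers
two complements to a) from \cite{NY}.

\subsection*{Notations}

We put $N=\cO_C(-1)$ and let $\sigma$ be the canonical section of
$\cO(C)$, so that $N$ is the cokernel of $\sigma\colon\cO\to\cO(C)$.
The skyscraper sheaf at $0$ is $\C_0$.

Base schemes $S$ are of finite type over $\C$, and $s$ denotes a closed
point of $S$. A {\it family\/} is an $S$-flat coherent sheaf on
$S\times X$ or $S\times\bX$. We write $f$ for either projection to $S$,
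and $p$ also for $\mathrm{id}_S\times p$. In moduli functors, families
are taken up to isomorphism and twist by a line bundle on $S$.

We use the following standard facts.
\begin{itemize}
\item $\bR p_*\cO=\cO$, $\bR p_*N=0$, and $\Ext^*(N,N)=\C$ in degree $0$.
\item A fiberwise injective map of families is injective with flat
cokernel.
\item A bounded complex with coherent cohomology on $S\times X$, whose
derived restrictions to all fibers are sheaves, is a family
\cite[Lem.~3.31]{Hu}.
\item $M(\Delta)$ is projective, has a universal sheaf, and is empty
for $\Delta<0$ \cite[4.3.4, 4.6.7, 3.4.1]{HL}.
\end{itemize}

\section{Perverse coherent sheaves and pull-backs}\label{sec:perverse}

\subsection{Stability}

Serre duality and $K_\bX|_C\cong\cO_C(-1)$ give
\begin{equation}\label{eq:Serre}
 \Ext^i(E,N)^\vee\cong\Ext^{2-i}(\cO_C,E)\cong\Ext^{2-i}(N,E(C)).
\end{equation}
As $p^*\C_0=\cO_C$, we also have
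\begin{equation}\label{eq:adj}
 \Hom(\cO_C,E)=\Hom(\C_0,p_*E).
\end{equation}

Call $E$ {\it admissible\/} if it agrees on
$\bX\setminus C=X\setminus\{0\}$ with a $\mu$-stable torsion free sheaf
on $X$. The $\mu$-stability of a torsion free sheaf depends only on its
restriction to $X\setminus\{0\}$. So \eqref{eq:Serre} and
\eqref{eq:adj} show that
\begin{equation}\label{eq:stable}
\begin{aligned}
 \text{$E$ is $0$-stable}&\iff
 \text{$E$ is admissible and $\Ext^i(E,N)=0$ for $i\ne1$},\\
 \text{$E$ is $1$-stable}&\iff
 \text{$E$ is admissible and $\Ext^i(N,E)=0$ for $i\ne1$}.
\end{aligned}
\end{equation}

\subsection{Pull-backs}

Let $F$ be a family of torsion free sheaves of rank $r$ on $X$. Its
fibers have homological dimension at most $1$, so it has a resolution
$0\to\mathcal V\to\mathcal W\to F\to0$ by vector bundles. Restriction
to $S\times\{0\}$ gives a map of vector bundles on $S$,
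\[
 \rho\colon V\to W,\qquad \rk W=\rk V+r.
\]
When $S$ is a point, $\Ker\rho=T_F$ and $\Coker\rho=Q_F$.

\begin{Lemma}\label{lem:pull}
$\bL p^*F=p^*F$ is a family, $\bR p_*p^*F=F$, and $\Ext^*(p^*F_s,N)=0$
for all $s$. There is an exact sequence, natural in $S$,
\begin{equation}\label{eq:key}
 0\to\Ker\rho\boxtimes N\to p^*F\xrightarrow{\ \sigma\ }p^*F(C)
 \to\Coker\rho\boxtimes N\to0.
\end{equation}
\end{Lemma}

\begin{proof}
On each fiber the map of vector bundles $p^*\mathcal V\to p^*\mathcal W$
is generically injective, hence injective. This proves the first
assertion. The next two follow from the projection formula and
adjunction. Finally $\sigma$ is injective on $p^*\mathcal V$ and
$p^*\mathcal W$, with cokernels $V\boxtimes N$ and $W\boxtimes N$. The
snake lemma gives \eqref{eq:key}.
\end{proof}

The converse is a form of Orlov's theorem on blow-ups \cite{Or}. We
include a proof.

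\begin{Lemma}\label{lem:descent}
Let $G$ be a family on $\bX$ such that every $G_s$ is torsion free
outside $C$ and has $\Ext^*(G_s,N)=0$. Then $F=p_*G$ is a family of
torsion free sheaves, and $p^*F\to G$ is an isomorphism.
\end{Lemma}

\begin{proof}
Suppose first that $S$ is a point. The derived dual of $\cO_C$ is
$N[-1]$, so by \eqref{eq:Serre} the vanishing means
$\bR p_*(G\Lotimes N)=0$. Let $K$ be the cone of
$\bL p^*\bR p_*G\to G$. It is a bounded complex supported on $C$. The
projection formula gives $\bR p_*K=0$ and $\bR p_*(K\Lotimes N)=0$,
hence also $\bR p_*K(C)=0$. Local coordinates at $0$ give an exact
sequence
\[
 0\to\cO(C)\to\cO^{\oplus2}\to\cO(-C)\to0
\]
near $C$. By induction, $\bR p_*K(-lC)=0$ for all $l\ge0$. As $\cO(-C)$
is $p$-ample, $K=0$. In degree $1$ this says $p^*R^1p_*G=0$, so
$R^1p_*G=0$. Thus $\bR p_*G=F$ and $p^*F\cong G$. By \eqref{eq:Serre}
and \eqref{eq:adj}, $F$ is torsion free.

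For general $S$, the derived fibers of $\bR p_*G$ are the sheaves
$\bR p_*G_s=p_*G_s$. So $F$ is a family with these fibers. Then
$p^*F\to G$ is a fiberwise isomorphism of families, hence an
isomorphism.
\end{proof}

\subsection{Classification of families}

\begin{Proposition}\label{prop:class}
Let $F$ run over families of $\mu$-stable sheaves on $X$. The following
constructions are equivalences of groupoids, compatible with base
change and with twists by line bundles on $S$.

\textup{(1)} Pairs $(F,A)$, where $A\subset V$ is a subbundle with
$\rho(A)=0$, correspond to families of $0$-stable sheaves by
\[
 E=\Coker(A\boxtimes N\to p^*F).
\]

\textup{(2)} Pairs $(F,B)$, where $B$ is a locally free quotient of
$\Coker\rho$, correspond to families of $1$-stable sheaves by
\[
 E=\Ker(p^*F(C)\to B\boxtimes N).
\]
In both cases $F=\bR p_*E$.
\end{Proposition}

\begin{proof}
(1) As $\sigma$ vanishes on $C$, every map $A\boxtimes N\to p^*F$
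factors through the first term of \eqref{eq:key}. So, for a vector
bundle $A$, such maps are the same as maps $A\to\Ker\rho$. By
naturality, the former is fiberwise injective if and only if $A\to V$
is. Therefore a pair $(F,A)$ is the same as an exact sequence of
families
\begin{equation}\label{eq:ext}
 0\to A\boxtimes N\to G\to E\to0
\end{equation}
with $G=p^*F$. By Lemmas~\ref{lem:pull} and \ref{lem:descent}, the
sequences \eqref{eq:ext} which arise are exactly those for which every
$E_s$ is admissible and $\Ext^*(G_s,N)=0$. Since $\Ext^*(N,N)=\C$, this
vanishing says that $\Ext^i(E_s,N)=0$ for $i\neq1$, and that the
connecting map $A_s^\vee\to\Ext^1(E_s,N)$ is bijective. In particular
$E_s$ is $0$-stable, by \eqref{eq:stable}.

Conversely, let $E$ be a family of $0$-stable sheaves. By
\eqref{eq:stable} and base change, the relative Ext sheaf
$\Ext^1_f(E,N)$ is a vector bundle with fibers $\Ext^1(E_s,N)$, and the
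other relative Ext sheaves vanish. So the extensions \eqref{eq:ext}
have no nontrivial automorphisms, and are classified by their
connecting maps $A^\vee\to\Ext^1_f(E,N)$. Up to a unique isomorphism,
there is just one for which this map is bijective. This proves (1).

(2) We reverse the arrows. By \eqref{eq:key}, surjections
$p^*F(C)\to B\boxtimes N$ are the same as surjections
$\Coker\rho\to B$. By the two lemmas and \eqref{eq:Serre}, a pair
$(F,B)$ is therefore the same as an exact sequence of families
\[
 0\to E\to G\to B\boxtimes N\to0
\]
with $E_s$ admissible and $\Ext^*(N,G_s)=0$. These conditions say that
$E_s$ is $1$-stable and that $B\to\Ext^1_f(N,E)$ is bijective. As
before, a family of $1$-stable sheaves has just one such extension.

The last assertion follows from $\bR p_*N=0$.
\end{proof}

\section{Wall-crossing}\label{sec:wall}

Twisting by $\cO(-mC)$ preserves the discriminant. It gives
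isomorphisms of moduli functors
\begin{equation}\label{eq:twist}
 \bM^{m+l}(k,\Delta)\cong\bM^l(k+rm,\Delta).
\end{equation}
So we may take $m=0$ and $k=n$ in this section.

\subsection{Moduli spaces as Grassmannians}

Let $\Delta'=\Delta+n(n+r)/2r$, and let $\rho\colon V\to W$ come from
the universal sheaf on $M(\Delta')$. In the Grassmann bundle of rank
$n$ subbundles $A\subset V$, let $\Gr_n(\rho)$ be the zero scheme of
$A\to W$. In the Grassmann bundle of rank $n+r$ quotients $W\to B$, let
$\Gr^{n+r}(\rho)$ be the zero scheme of $V\to B$. Both are projective
over $M(\Delta')$.

\begin{Theorem}\label{thm:Gr}
The two moduli functors are represented by
\[
 \bM^0(n,\Delta)=\Gr_n(\rho),\qquad \bM^1(n,\Delta)=\Gr^{n+r}(\rho).
\]
The projections $\xi$ and $\xi^+$ to $M(\Delta')$ send $E$ to $p_*E$.
In particular $\bM^0(0,\Delta)\cong M(\Delta)$.
\end{Theorem}

\begin{proof}
By \eqref{eq:key}, $\ch p^*F(C)=\ch p^*F+r\ch N$. So if $\rk A=n$ or
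$\rk B=n+r$ in Proposition~\ref{prop:class}, then
$\ch E=\ch p^*F-n\ch N$ on each fiber. As
$\ch N=[C]-\frac12\mathrm{pt}$, this means
\[
 c_1(E)=p^*c_1(F)-n[C],\qquad \Delta(E)=\Delta(F)-n(n+r)/2r.
\]
A family $F$, up to isomorphism and twist, is a morphism
$S\to M(\Delta')$. Its automorphisms are the units on $S$, and these
preserve $A$ and $B$. So the pairs, up to isomorphism and twist, are
the $S$-points of the two Grassmannians.
\end{proof}

\subsection{Brill--Noether strata}

Let $M(\Delta')_{\ge j}$ be the determinantal subscheme where
$\rk\rho\le\rk V-j$. Its points are the $F$ with $\dim T_F\ge j$, or
equivalently $\dim\Hom(F,\C_0)=\dim Q_F\ge j+r$. Put
$M(\Delta')_j=M(\Delta')_{\ge j}\setminus M(\Delta')_{\ge j+1}$.

We write $E_F$ for the image of $\sigma\colon p^*F\to p^*F(C)$. On
either moduli space we put $\lambda=\det\bR f_*(\cE\Lotimes N)$, where
$\cE$ is a universal sheaf.

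\begin{Proposition}\label{prop:wall}
\textup{(1)} $\xi$ and $\xi^+$ factor through $M(\Delta')_{\ge n}$.
Over $M(\Delta')_{n+i}$ they are Zariski locally trivial, with fibers
$\Gr(i,n+i)$ and $\Gr(i,n+r+i)$.

\textup{(2)} Let $F\in M(\Delta')_{n+i}$. Then $E_F$ is both $0$-stable
and $1$-stable. For $E^-\in\xi^{-1}(F)$ and $E^+\in(\xi^+)^{-1}(F)$
there are exact sequences
\begin{gather*}
 0\to\Hom(N,E^-)\otimes N\to E^-\to E_F\to0,\\
 0\to E_F\to E^+\to\Hom(E^+,N)^\vee\otimes N\to0,
\end{gather*}
in which both $\Hom$ spaces have dimension $i$. They identify the two
fibers with $\Gr(i,\Ext^1(E_F,N))$ and $\Gr(i,\Ext^1(N,E_F))$.

\textup{(3)} $E^\pm$ is both $0$-stable and $1$-stable if and only if
$i=0$. The map $F\mapsto E_F$ identifies $M(\Delta')_{n+i}$ with the
moduli scheme of sheaves which are both $0$-stable and $1$-stable and
have Chern character $\ch p^*F-(n+i)\ch N$.

\textup{(4)} $\lambda^{-1}$ is $\xi$-ample and $\lambda$ is
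$\xi^+$-ample.
\end{Proposition}

\begin{proof}
(1) On the two Grassmannians $\rho$ factors through $V/A$ and
$\Ker(W\to B)$ respectively, and both have rank $\rk V-n$. On
$M(\Delta')_{n+i}$ the kernel and cokernel of $\rho$ are vector bundles
of ranks $n+i$ and $n+r+i$, compatible with base change.

(2) $E_F$ is the sheaf which Proposition~\ref{prop:class} attaches both
to $A=T_F$ and to $B=Q_F$. So it is $0$-stable and $1$-stable, with
$\Ext^1(E_F,N)=T_F^\vee$ and $\Ext^1(N,E_F)=Q_F$. By \eqref{eq:key},
the kernel of $E^-\to E_F$ is $(T_F/A)\otimes N$, and
$E^+/E_F=\Ker(Q_F\to B)\otimes N$. The assertions follow, since
$\Hom(N,E_F)=\Hom(E_F,N)=0$.

(3) If $i=0$ then $E^\pm=E_F$. If $i>0$, the sequences in (2) violate
\eqref{eq:stable} for the other stability condition. So the sheaves
which satisfy both conditions form the open subscheme
$\xi^{-1}(M(\Delta')_n)$, which is isomorphic to $M(\Delta')_n$ by (1).
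Now replace $n$ by $n+i$, keeping $\Delta'$.

(4) We have $\chi(N\Lotimes N)=(C,C)=-1$. So for the universal sheaves
given by Proposition~\ref{prop:class}, $\lambda$ is $\det A$ on one
side and $\det B$ on the other, up to a pull-back from $M(\Delta')$.
The Pl\"ucker bundles are $(\det A)^{-1}$ and $\det B$.
\end{proof}

In (4), and from now on, $\cE$ is the universal sheaf given by
Proposition~\ref{prop:class}, up to a twist by a line bundle from
$M(\Delta')$. We have proved parts a) and c) of the Main Theorem.

\section{Betti numbers}\label{sec:Betti}

\subsection{A difference equation}\label{subsec:diff}

The polynomial $P$ is additive on stratifications, multiplicative on
Zariski locally trivial fibrations, and nonzero on nonempty schemes.
Its value on $\Gr(n,j)$ is the Gaussian binomial coefficient
$\qbin jn$ in $\LL$. We use the $q$-binomial theorem and Euler's
identity \cite[Th.~3.3, Cor.~2.2]{An}:
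\begin{gather}
 \sum_{n\ge0}\LL^{\binom n2}\qbin jn z^n=\prod_{i=0}^{j-1}(1+\LL^iz),
 \label{eq:Gauss}\\
 \prod_{d\ge0}(1+u^dw)=\sum_{l\ge0}
 \frac{u^{\binom l2}w^l}{(1-u)\cdots(1-u^l)}.\label{eq:Euler}
\end{gather}

Put
\begin{gather*}
 Z_n=\sum_\Delta P(\bM^0(n,\Delta))\,q^\Delta,\qquad
 U_j=\sum_\Delta P(M(\Delta)_j)\,q^\Delta,\\
 \Phi(z)=\sum_{j\ge0}U_j\prod_{i=0}^{j-1}(1+\LL^iz).
\end{gather*}
The exponents of $q$ in $\Phi$ are nonnegative and lie in one coset of
$\Z$. Each coefficient is a polynomial in $x,y,z$, and
$\Phi(0)=\sum_\Delta P(M(\Delta))q^\Delta$.

\begin{Proposition}\label{prop:product}
We have
\[
 \sum_{n\ge0}\LL^{\binom n2}q^{n(n+r)/2r}Z_n\,z^n=\Phi(z)
 =\Phi(0)\prod_{\alpha=1}^r\prod_{d\ge0}
 \bigl(1+(\LL^rq)^d\,\LL^{\alpha-1}qz\bigr).
\]
\end{Proposition}

\begin{proof}
Apply Proposition~\ref{prop:wall}(1) to the two sides of
$\bM^0(n,\Delta)\cong\bM^1(n-r,\Delta)$. We get
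\begin{equation}\label{eq:two}
 q^{n(n+r)/2r}Z_n=\sum_j\qbin jnU_j=q^n\sum_j\qbin{j+r}nU_j.
\end{equation}
Multiply by $\LL^{\binom n2}z^n$ and sum over $n$. By \eqref{eq:Gauss}
the middle term becomes $\Phi(z)$, and the second equality becomes
\[
 \Phi(z)=\sum_jU_j\prod_{i=0}^{j+r-1}(1+\LL^iqz)
 =\Phi(\LL^rqz)\prod_{\alpha=1}^r(1+\LL^{\alpha-1}qz).
\]
Now iterate, noting that $\Phi((\LL^rq)^dz)$ tends $q$-adically to
$\Phi(0)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:Betti}]
Expand the product by \eqref{eq:Euler}, with $u=\LL^rq$ and
$w=\LL^{\alpha-1}qz$. The coefficient of $z^n$ gives
\[
 Z_n=\Phi(0)\sum_{\substack{n_1+\dots+n_r=n\\ n_\alpha\ge0}}
 \LL^aq^b\prod_{\alpha=1}^r\prod_{d=1}^{n_\alpha}\frac1{1-\LL^{rd}q^d},
\]
where
\begin{align*}
 a&=\sum_\alpha\Bigl(r\binom{n_\alpha}2+(\alpha-1)n_\alpha\Bigr)-\binom n2
   =\sum_{\alpha<\beta}\binom{n_\alpha-n_\beta}2,\\
 b&=\sum_\alpha\binom{n_\alpha+1}2-\frac{n(n+r)}{2r}
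   =\frac1{2r}\sum_{\alpha<\beta}(n_\alpha-n_\beta)^2.
\end{align*}
For $n<0$ both sides are zero. By \eqref{eq:twist}, it remains to put
$n=k+rm$ and $n_\alpha=k_\alpha+m$.
\end{proof}

\begin{Remark}
The formula also holds in the Grothendieck ring of varieties, although
we have cancelled a power of $\LL$. Indeed \eqref{eq:two} holds there.
By the $q$-Vandermonde identity, $\qbin{j+r}n$ is a combination of the
$\qbin ji$ with $i\le n$, whose coefficients lie in $\Z[\LL]$ and do
not depend on $j$. So \eqref{eq:two} shows inductively that
$q^{n(n+r)/2r}Z_n$ is $Z_0$ times a series in $\Z[\LL][[q]]$. This
series can be read off from virtual Hodge polynomials.
\end{Remark}

\subsection{Framed sheaves}

Let $X=\mathbb P^2=\C^2\cup\linf$, with $0$ the origin. A {\it framed
sheaf\/} on $X$ or $\bX$ is a sheaf which is locally free near $\linf$,
together with a trivialization on $\linf$. In this setting
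`$\mu$-stable' is replaced by `framed and torsion free' in all
definitions, and families are taken up to isomorphism only.

We recall the following from \cite[Ch.~2, 3]{Na} and
\cite[\S3]{NYlect}. The framed moduli space $M(\Delta)$ is fine, and
has a projective morphism to an affine variety $M_0(\Delta)$. This
morphism is equivariant for the dilations of $\C^2$, which contract
$M_0(\Delta)$ to one point. The fiber $\Lambda(\Delta)$ over that point
consists of the framed sheaves which are trivial outside $0$.

Our constructions do not change a sheaf outside $C$, so they carry
framings along. Hence Theorem~\ref{thm:Gr},
Proposition~\ref{prop:wall} and \S\ref{subsec:diff} hold for framed
sheaves. To pass from virtual to ordinary Betti numbers we need
smoothness (cf.\ \cite[\S3.3]{NY}).

\begin{Lemma}\label{lem:smooth}
$\bM^m(k,\Delta)$ is nonsingular in the framed case. In the unframed
case it is nonsingular if $r=1$ or $(H,K_X)<0$.
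\end{Lemma}

\begin{proof}
We may assume $m=0$. Then $E$ is a quotient of $p^*F$. By
Proposition~\ref{prop:class}(2), $F^+=p_*(E(C))$ is torsion free, and
it agrees with $F$ outside $0$. As $K_\bX=p^*K_X+C$, for a divisor $D$
on $X$ we get
\[
 \Ext^2(E,E(-p^*D))^\vee=\Hom(E,E(K_\bX+p^*D))\subset\Hom(F,F^+(K_X+D)).
\]
In the framed case the obstructions lie in $\Ext^2(E,E(-\linf))$
\cite[\S4]{HLfr}. For $D=\linf$ the right hand side vanishes, since $F$
and $F^+$ are trivial on a general line. In the unframed case they lie
in the kernel of the surjective trace map $\Ext^2(E,E)\to H^2(\cO)$
\cite[\S4.5]{HL}. For $D=0$ the right hand side vanishes if
$(H,K_X)<0$, and embeds in $H^0(K_X)$ if $r=1$.
\end{proof}

So in the last two cases \eqref{eq:Betti} computes ordinary Hodge
numbers. In the framed case we have the following.

\begin{Corollary}\label{cor:framed}
The Poincar\'e polynomials $P_t$ of the framed moduli spaces satisfy
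\[
 \sum_\Delta P_t(\bM^m(k,\Delta))\,q^\Delta
 =\Theta^m_k(t^2,q)\prod_{\alpha=1}^r\prod_{d\ge1}
 \frac1{1-t^{2(rd-\alpha)}q^d}.
\]
\end{Corollary}

\begin{proof}
Let $\widehat\Lambda^m(k,\Delta)\subset\bM^m(k,\Delta)$ consist of the
framed sheaves which are trivial outside $C$. It is the inverse image
of $\Lambda$ under either of the projections $\xi_m$, $\xi^+_{m-1}$.
So \S\ref{subsec:diff} applies with $\Lambda$, $\widehat\Lambda$ in
place of $M$, $\bM$. A sheaf $F\in\Lambda(\Delta)$ with $T_F=0$ is
locally free, hence trivial. Therefore $\Phi(-1)=U_0=1$. Putting $z=-1$
in Proposition~\ref{prop:product}, we find
\[
 \sum_\Delta P(\Lambda(\Delta))\,q^\Delta=\Phi(0)
 =\prod_{\alpha=1}^r\prod_{d\ge1}\frac1{1-\LL^{rd-\alpha}q^d}.
\]
(This reproves the formula of \cite{ES,Yo} for punctual Quot schemes.)
By \eqref{eq:Betti}, the series of $\widehat\Lambda^m(k,\Delta)$ is
this product times $\Theta_k^m(\LL,q)$.

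The morphism $\bM^m(k,\Delta)\to M_0(\Delta')$ is proper and
equivariant, and its target is contracted to a point. In this situation
restriction to the central fiber is an isomorphism on rational
cohomology (see \cite{Sp}). The fiber is $\widehat\Lambda^m(k,\Delta)$.
Now $H^i$ has weights $\ge i$ for a nonsingular variety and $\le i$ for
a projective one \cite[8.2.4]{De}. So by Lemma~\ref{lem:smooth} this
cohomology is pure, and $P_t(\bM^m(k,\Delta))$ is the value of
$P(\widehat\Lambda^m(k,\Delta))$ at $x=y=-t$.
\end{proof}

\section{The last chamber}\label{sec:last}

We return to unframed sheaves and prove d). Let $\delta$ be a number
such that $M(\Delta)=\emptyset$ for all $\Delta<\delta$. We can always
take $\delta=0$.

\begin{Proposition}\label{prop:last}
If $2(k+rm)+r+1>2r(\Delta-\delta)$, then a sheaf with invariants
$(k,\Delta)$ is $m$-stable if and only if it is admissible and torsion
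free.
\end{Proposition}

\begin{proof}
The series $\Theta^m_k$ contains no negative powers of $q$. So by
\eqref{eq:Betti}, for any $m$ and $k$, every $m$-stable sheaf has
discriminant at least $\delta$. Suppose that $m$-stability and
$(m+1)$-stability differ for the invariants $(k,\Delta)$, and put
$n=k+rm$. Then $\Delta\ge\delta$, so $2n+r+1>0$.
Proposition~\ref{prop:wall} gives a $0$-stable sheaf $E_F$ with
$i\ge1$, and
\[
 \Delta(E_F)=\Delta-\frac{i(2n+r+i)}{2r}
 \le\Delta-\frac{2n+r+1}{2r}<\delta.
\]
This is a contradiction. The hypothesis persists when $m$ grows, so $E$
is $m$-stable if and only if it is $l$-stable for all $l\gg0$.

For any coherent $E$ we have $\Hom(E,\cO_C(-l-1))=0$ for $l\gg0$. We
have $\Hom(\cO_C(-l),E)=0$ for $l\gg0$ if and only if $E$ contains no
nonzero $\cO_C$-module, that is, no nonzero subsheaf supported on $C$.
For admissible $E$ this means that $E$ is torsion free.
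\end{proof}

Part d) now follows from a standard fact about polarizations, since the
two moduli functors then consist of the same families.

\begin{Lemma}
Put $H_t=p^*H-tC$. For sufficiently small rational $\ve>0$, a torsion
free sheaf $E$ with invariants $(k,\Delta)$ is admissible if and only
if it is $\mu$-stable for $H_\ve$. No such sheaf is strictly
$\mu$-semistable for $H_\ve$.
\end{Lemma}

\begin{proof}
We may assume $r>1$. Take $\ve<1$ with $H_\ve$ ample. For a subsheaf
$E'\subset E$ of rank $r'$ with $0<r'<r$, write
\[
 \zeta=rc_1(E')-r'c_1(E)=p^*\zeta_0+a[C].
\]
By coprimality $(\zeta_0,H)$ is a nonzero integer. If $(\zeta,H_t)=0$
for some $t\in(0,\ve]$, then $|a|\ge1/t$, and the Hodge index theorem
gives $\zeta^2\le a^2(t^2-1)\le1-\ve^{-2}$.

We use two facts from \cite[\S4.C]{HL}. If $E$ is $\mu$-semistable for
an ample class and $E'$ has the same slope, then
$\zeta^2\ge-r^3\Delta/2$. And $\mu$-stability can change along a
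segment of ample classes only if $E$ is strictly $\mu$-semistable
somewhere on it. So once $\ve^{-2}>1+r^3\Delta/2$, the sheaf $E$ is
never strictly $\mu$-semistable for $t\in(0,\ve]$, and its stability
does not depend on $t\in(0,\ve]$.

Finally consider $\varphi(t)=\sup_{E'}(\zeta,H_t)$ on $[0,\ve]$. It is
finite because $H_t$ is nef. It is convex and lower semicontinuous,
hence continuous. The value $\varphi(0)$ is a nonzero integer, and is
negative exactly when $E$ is admissible. As $\varphi(t)$ has the same
sign for small $t>0$, the lemma follows.
\end{proof}

\section{Incidence varieties and ample line bundles}\label{sec:incidence}

We add two complements to a), which correspond to \cite[Th.~4.1]{NY}
and to the description of relatively ample line bundles in
\cite[\S3]{NY}. Put $n=k+rm$. For a family $E$ of $m$-stable sheaves,
the morphisms $\xi_m$ and $\xi_{m-1}^+$ are given by
\[
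 F=p_*(E(-mC)),\qquad F^+=p_*(E((1-m)C)).
\]

\begin{Corollary}\label{cor:incidence}
$\bM^m(k,\Delta)$ is the scheme of pairs $(F^+,U)$, where
$F^+\in M(\Delta'-n)$ and $U\subset\Hom(F^+,\C_0)$ has dimension $n$.
The morphism $(\xi_m,\xi^+_{m-1})$ to $M(\Delta')\times M(\Delta'-n)$
is a closed immersion.
\end{Corollary}

\begin{proof}
The first assertion is Theorem~\ref{thm:Gr} for $\bM^1(n-r,\Delta)$,
with $U=B^\vee$. We have $E(-mC)=\Ker(p^*F^+\to B\boxtimes\cO_C)$, and
so $F=\Ker(F^+\to B\boxtimes\C_0)$. The sheaves $F_s$ and $F_s^+$ have
the same $\mu$-stable double dual, so $\Hom(F_s,F_s^+)$ is spanned by
the inclusion. By base change, the inclusion generates
$f_*\mathcal Hom(F,F^+)$. Hence the two families determine the subsheaf
$F\subset F^+$, and with it $B$. Thus the morphism is a proper
monomorphism.
\end{proof}

For $\kappa\in K(\bX)$ put
$\lambda(\kappa)=\det\bR f_*(\cE\Lotimes\kappa)$. Choose
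$\alpha,\beta\in K(X)$ with $\rk\alpha=0$,
$\chi(\cE_s\Lotimes p^*\alpha)=1$ and $\rk\beta=-1$. This is possible
by coprimality. Normalize $\cE$ so that $\lambda(p^*\alpha)$ is
trivial, and put $L_t=\lambda(p^*\beta)\otimes\lambda(N)^t$ for
$t\in\mathbb Q$.

Let $\pi$ be the composite of $\xi_m$ with the morphism to the
Uhlenbeck compactification \cite{Li}, taken on reduced schemes. Its
fibers are the loci where $F^{\vee\vee}$ and the $0$-cycle of
$F^{\vee\vee}/F$ are fixed.

\begin{Proposition}
$L_t$ is $\pi$-ample on $\bM^m(k,\Delta)$ for $m-1<t<m$. It is not
$\pi$-ample for $t\ge m$ if $\xi_m$ contracts a curve, nor for
$t\le m-1$ if $\xi_{m-1}^+$ does.
\end{Proposition}

\begin{proof}
It suffices to work on a reduced fiber $Y$ of $\pi$, with double dual
$\bar F$. As $\Hom(F_y^+,\bar F)=\C$ for all $y\in Y$, there are
fiberwise injections $F\subset F^+\subset J\boxtimes\bar F$ for some
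line bundle $J$ on $Y$. The quotients $R$, $R^+$ of $J\boxtimes\bar F$
by $F$, $F^+$ are flat, and are supported over a fixed finite set
$\Sigma\subset X$ containing $0$.

A class $\kappa\in K(X)$ of rank $0$ is a combination of sheaves
supported away from $\Sigma$. So
$\lambda(p^*\kappa)|_Y=J^{\chi(\bar F\otimes\kappa)}$. Taking
$\kappa=\alpha$, we see that $J$ is trivial, and hence so are all these
bundles. Modulo the point class $p^*[\C_0]$ we have
$[\cO_C(l)]\equiv[N]$ and $[\cO(-lC)]\equiv[\cO]-l[N]$. Therefore
\[
 L_m|_Y=(\det\bR f_*F)^{-1}=\det f_*R,\qquad L_{m-1}|_Y=\det f_*R^+.
\]
The fibers of $R$ and $R^+$ are quotients of a fixed finite length
quotient of $\bar F$. So these line bundles are the pull-backs of the
Pl\"ucker bundles under two morphisms from $Y$ to Grassmannians. By
Corollary~\ref{cor:incidence} the product of these morphisms is
injective, hence finite. This proves the first assertion.

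A curve contracted by $\xi_m$ or $\xi^+_{m-1}$ lies in some $Y$. In the
first case $F$ is constant on it, so $L_m$ has degree $0$, and
$\lambda(N)$ has negative degree by Proposition~\ref{prop:wall}(4). In
the second case $F^+$ is constant, so $L_{m-1}$ has degree $0$ and
$\lambda(N)$ has positive degree. The remaining assertions follow.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} G.~E.~Andrews, {\it The theory of partitions},
Addison-Wesley, 1976.

\bibitem{Br} T.~Bridgeland, {\it Flops and derived categories},
Invent. Math. {\bf 147} (2002), 613--632.

\bibitem{De} P.~Deligne, {\it Th\'eorie de Hodge. III},
Publ. Math. IH\'ES {\bf 44} (1974), 5--77.

\bibitem{ES} G.~Ellingsrud and S.~A.~Str{\o}mme, {\it On the homology of
the Hilbert scheme of points in the plane}, Invent. Math. {\bf 87}
(1987), 343--352.

\bibitem{HS} Y.-N.~Hsiao and A.~Szenes, {\it Refined Hilbert schemes,
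E-polynomials, and the number of generators of finite colength ideals
in the plane}, arXiv:1806.03955.

\bibitem{Hu} D.~Huybrechts, {\it Fourier--Mukai transforms in algebraic
geometry}, Oxford Univ. Press, 2006.

\bibitem{HLfr} D.~Huybrechts and M.~Lehn, {\it Framed modules and their
moduli}, Internat. J. Math. {\bf 6} (1995), 297--324.

\bibitem{HL} D.~Huybrechts and M.~Lehn, {\it The geometry of moduli
spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem{JLZ} Q.~Jiang, W.-P.~Li and Y.~Zhao, {\it Instantons on the
blown-up surface and the affine vertex algebra}, arXiv:2511.18959.

\bibitem{KY} T.~Kawai and K.~Yoshioka, {\it String partition functions
and infinite products}, Adv. Theor. Math. Phys. {\bf 4} (2000),
397--485.

\bibitem{Ko} N.~Koseki, {\it Categorical blow-up formula for Hilbert
schemes of points}, arXiv:2110.08315.

\bibitem{KT} N.~Kuhn and Y.~Tanaka, {\it A blowup formula for virtual
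enumerative invariants on projective surfaces}, arXiv:2107.08155.

\bibitem{Li} J.~Li, {\it Algebraic geometric interpretation of
Donaldson's polynomial invariants}, J. Differential Geom. {\bf 37}
(1993), 417--466.

\bibitem{Mo} S.~Mozgovoy, {\it Invariants of moduli spaces of stable
sheaves on ruled surfaces}, arXiv:1302.4134.

\bibitem{Na} H.~Nakajima, {\it Lectures on Hilbert schemes of points on
surfaces}, Univ. Lecture Ser. {\bf 18}, Amer. Math. Soc., 1999.

\bibitem{NYlect} H.~Nakajima and K.~Yoshioka, {\it Lectures on
instanton counting}, in Algebraic structures and moduli spaces, CRM
Proc. Lecture Notes {\bf 38}, Amer. Math. Soc., 2004, 31--101.

\bibitem{NY} H.~Nakajima and K.~Yoshioka, {\it Perverse coherent
sheaves on blow-up. II. Wall-crossing and Betti numbers formula},
J. Algebraic Geom. {\bf 20} (2011), 47--100; arXiv:0806.0463.

\bibitem{Or} D.~Orlov, {\it Projective bundles, monoidal
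transformations, and derived categories of coherent sheaves}, Russian
Acad. Sci. Izv. Math. {\bf 41} (1993), 133--141.

\bibitem{Sp} T.~A.~Springer, {\it A purity result for fixed point
varieties in flag manifolds}, J. Fac. Sci. Univ. Tokyo Sect. IA Math.
{\bf 31} (1984), 271--282.

\bibitem{Yo} K.~Yoshioka, {\it The Betti numbers of the moduli space of
stable sheaves of rank $2$ on $\mathbb P^2$}, J. Reine Angew. Math.
{\bf 453} (1994), 193--220.

\bibitem{Zh} Y.~Zhao, {\it Hilbert schemes on blowing ups and the free
Boson}, arXiv:2408.06860.

\end{thebibliography}

\end{document}
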